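\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\wg}{\widehat{\mathfrak g}}
\newcommand{\wh}{\widehat{\mathfrak h}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Parafermion trace functions]{A short proof of the modular transformation formula for parafermion trace functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the formula of Dong, Kac and Ren for the modular transformations of the trace functions of the parafermion vertex operator algebra $K(\g,k)$, for every simple Lie algebra $\g$ and every positive integer $k$. The formula is deduced from the Kac--Peterson formula for affine characters by induction on the conformal weight. The proof uses no modular invariance theorem for vertex operator algebras, no rationality and no $C_2$-cofiniteness.
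\end{abstract}
\maketitle

\section{Introduction}

Dong, Kac and Ren \cite{DKR} found how the trace functions of the parafermion vertex operator algebra $K(\g,k)$ transform under the modular group. The purpose of this paper is to give an elementary proof of their theorem.

Here $\g$ is a finite dimensional simple Lie algebra with Cartan subalgebra $\h$, and $k$ is a positive integer. The algebra $K(\g,k)$ consists of the vectors of the affine vertex operator algebra $L_{\wg}(k,0)$ that commute with the currents from $\h$. Each irreducible $L_{\wg}(k,0)$-module $L_{\wg}(k,\Lambda)$ gives rise to $K(\g,k)$-modules $M^{\Lambda,\lambda}$ \cite{DR}. Their characters are, up to a power of $\eta(\tau)$, the string functions of Kac and Peterson \cite{KP}. The theorem of \cite{DKR}, which is Theorem \ref{main} below, says that the trace functions $Z_{M^{\Lambda,\lambda}}(w,\tau)$ transform by the same matrices as the characters, for every $w\in K(\g,k)$.

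The proof in \cite{DKR} rests on three theorems about rational $C_2$-cofinite vertex operator algebras. Zhu's theorem \cite{Z} provides an unspecified $S$-matrix for $L_{\wg}(k,0)$. Miyamoto's theorem \cite{M} is used to identify it with the Kac--Peterson matrix. Krauel's theorem \cite{Kr} allows $w$ and $e^{2\pi ih(0)}$ to be inserted in the same trace. Convergence comes from the $C_2$-cofiniteness of $K(\g,k)$. The related results known to us also go through Zhu's theorem, an extension of it, or modular tensor categories: see \cite{Y} for abelian cosets, \cite{AE} for affine algebras at admissible level, \cite{L} for diagonal cosets and \cite{DRX} for general cosets.

All of this can be replaced by one observation. In Zhu's square bracket notation, $L_{\wg}(k,0)$ is spanned by the vectors
$$a[0]u,\qquad a[-m]u\quad (m\geq2),\qquad h[-1]^n\vac,$$
where $a\in\g$ and $h\in\h$. The reason is that an invariant polynomial on $\g$ is determined by its restriction to $\h$. Traces vanish on the first kind of vector. On the second kind they reduce to traces of lower weight, with modular forms as coefficients. On the third kind they are the Taylor coefficients of the character multiplied by a Gaussian. So the Kac--Peterson formula passes from the characters to all affine trace functions by induction (Theorem \ref{affine}). Applying this to $h[-1]^nw$ and comparing coefficients of theta functions gives the result, including convergence.

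Several ingredients are due to others. The recursion in Lemma \ref{rec} is Zhu's. Lemma \ref{gauss} is the usual free boson computation \cite{DMN,MT}, and the Eisenstein series $E_2$ plays a similar part in \cite{M,Kr}. That current correlation functions on a torus are governed by the character is an old principle of conformal field theory \cite{EO,B}; closed formulas for them are in \cite{DG,HLZ}. Reduction modulo vectors of the first two kinds is familiar from \cite{Z,AK,SYZ}. The statement of Theorem \ref{affine} is known \cite{DKR,AE}, and the final comparison of theta functions follows \cite{KP,DKR}. Our contribution is the direct proof of Theorem \ref{affine} from Lemma \ref{span}, and the resulting proof of Theorem \ref{main}.

Section 2 fixes notation and proves the recursion. Section 3 treats $L_{\wg}(k,0)$ and contains the main argument. Section 4 recalls the modules $M^{\Lambda,\lambda}$ and the theta functions, and Section 5 proves the transformation formula.

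\section{Basics}

Let $V=(V,Y,\vac,\omega)$ be any vertex operator algebra, of central charge $c$, and write $Y(v,x)=\sum_n v_nx^{-n-1}$. Set $o(v)=v_{\wt v-1}$ for homogeneous $v$ and extend linearly. For a $V$-module $M=\bigoplus_{N\geq0}M_{s+N}$ with finite dimensional $L(0)$-eigenspaces, the trace function is the formal series
$$Z_M(v,q)=\tr_M o(v)q^{L(0)-c/24}.$$
When a series in $q$ converges for $0<|q|<1$, we regard it as a function of $\tau$ in the upper half plane $\HH$ by putting $q^s=e^{2\pi is\tau}$.

The operators $Y[v,z]=Y(e^{zL(0)}v,e^z-1)=\sum_n v[n]z^{-n-1}$ define a second vertex operator algebra structure on $V$ \cite[\S4.2]{Z}. Its grading $V=\bigoplus_n V_{[n]}$ is given by
$$L[0]=L(0)+\sum_{n\geq1}\frac{(-1)^{n-1}}{n(n+1)}L(n),$$
and we write $\wt[v]=n$ for $v\in V_{[n]}$. For $a\in V_1$ and a Laurent series $f=\sum_n f_nz^n$, put $a(n)=a_n$ and
\begin{equation}\label{af}
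a[f(z)]=\sum_n f_n\,a[n]=\Res_x f(\log(1+x))\,Y(a,x).
\end{equation}
In particular $a[0]=a(0)$, and $a[n]-a(n)$ is a combination of the $a(j)$ with $j>n$.

For even $r\geq2$ let
$$E_r=-\frac{B_r}{r!}+\frac{2}{(r-1)!}\sum_{n\geq1}\frac{n^{r-1}q^n}{1-q^n},$$
where $B_r$ is the Bernoulli number, and for odd $r$ let $E_r=0$. It is classical that
\begin{equation}\label{eis}
E_2(-1/\tau)=\tau^2E_2(\tau)-\frac{\tau}{2\pi i},\qquad E_r(-1/\tau)=\tau^rE_r(\tau)\quad(r\geq3).
\end{equation}

The following is the weight one case of Zhu's recursion (\cite[\S4.3]{Z}, \cite[Theorem 5.10]{MT}). We include the proof, which only uses the cyclicity of the trace.

\begin{lem}\label{rec}
Let $a\in V_1$, $v\in V$ and $m\geq1$. Then $Z_M(a[0]v,q)=0$ and
\begin{align*}
Z_M(a[-m]v,q)={}&\delta_{m,1}\tr_M a(0)o(v)q^{L(0)-c/24}\\
&+(-1)^{m-1}\sum_{j\geq1}\binom{m+j-1}{j}E_{m+j}\,Z_M(a[j]v,q).
\end{align*}
\end{lem}

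\begin{proof}
We may take $v$ homogeneous. Write $v\{n\}=v_{\wt v-1+n}$, $\Tr X=\tr_MXq^{L(0)-c/24}$ and $Z(u)=\Tr o(u)$. By \eqref{af} and the commutator and normal ordering formulas,
\begin{align*}
o(a[e^{nz}]v)&=[a(n),v\{-n\}],\\
o\bigl(a[(e^z-1)^{-1}]v\bigr)&=o(v)a(0)+\sum_{n\geq1}\bigl(v\{-n\}a(n)+a(-n)v\{n\}\bigr).
\end{align*}
Cyclicity gives $\Tr a(n)v\{-n\}=q^{-n}\Tr v\{-n\}a(n)$ for all $n\in\Z$. So the first line yields $Z(a[0]v)=0$ and, for $n\geq1$,
$$\Tr v\{-n\}a(n)=\frac{q^n}{1-q^n}Z(a[e^{nz}]v),\qquad \Tr a(-n)v\{n\}=-\frac{q^n}{1-q^n}Z(a[e^{-nz}]v).$$
The trace of the second line now reads $Z(a[p(z)]v)=\Tr a(0)o(v)$, where
$$p(z)=\frac1{e^z-1}-\sum_{n\geq1}\frac{q^n(e^{nz}-e^{-nz})}{1-q^n}=\frac1z-\frac12-\sum_{r\geq2}E_rz^{r-1}.$$
This is the case $m=1$.

The operator $D=L(-1)+L(0)$ satisfies $o(Du)=0$ and $[D,a[f]]=-a[f']$, so $Z(a[f']u)=Z(a[f]Du)$ for all $u$. For $m\geq2$ we get
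$$Z(a[p^{(m-1)}]v)=\Tr a(0)o(D^{m-1}v)=0.$$
Expanding $p^{(m-1)}$ in powers of $z$ gives the formula.
\end{proof}

\section{Affine vertex operator algebras}

Let $\g$ be a finite dimensional simple Lie algebra of rank $l$ with Cartan subalgebra $\h$. Normalize the invariant form $\la\,,\ra$ so that long roots have squared length $2$, and use it to identify $\h$ with $\h^*$. We write $\Delta_+$, $W$, $\rho$, $\theta$ and $h^\vee$ for the positive roots, the Weyl group, the Weyl vector, the highest root and the dual Coxeter number. Let $P$ be the weight lattice, $Q$ the root lattice and $Q_L$ the lattice spanned by the long roots. Then $Q_L$ is the coroot lattice, so $P$ and $Q_L$ are dual lattices. Fix a positive integer $k$, and let $P_+^k$ be the set of dominant $\Lambda\in P$ with $\la\Lambda,\theta\ra\leq k$.

From now on $V=L_{\wg}(k,0)$, so that $V_1=\g$ and $c=k\dim\g/(k+h^\vee)$. For $\Lambda\in P_+^k$, the integrable highest weight module $L_{\wg}(k,\Lambda)$ is a $V$-module with lowest $L(0)$-eigenvalue $\la\Lambda+2\rho,\Lambda\ra/2(k+h^\vee)$. Denote its trace function by $Z_\Lambda(v,q)$ and its character by
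$$\chi_\Lambda(h,q)=\tr_{L_{\wg}(k,\Lambda)}e^{2\pi ih(0)}q^{L(0)-c/24},\qquad h\in\h.$$
Our starting point is the classical formula of Kac and Peterson (\cite{KP}, \cite[\S11.10 and Theorem 13.8]{K}).

\begin{thm}\label{kp}
The series $\chi_\Lambda$ converges absolutely and locally uniformly on $\h\times\HH$, and
$$\chi_\Lambda(h/\tau,-1/\tau)=e^{\pi ik\la h,h\ra/\tau}\sum_{\Lambda'\in P_+^k}S_{\Lambda,\Lambda'}\,\chi_{\Lambda'}(h,\tau),$$
where
$$S_{\Lambda,\Lambda'}=i^{|\Delta_+|}\,|P/(k+h^\vee)Q_L|^{-1/2}\sum_{\sigma\in W}\det(\sigma)\,e^{-2\pi i\la\sigma(\Lambda+\rho),\Lambda'+\rho\ra/(k+h^\vee)}.$$
\end{thm}

For $a,b\in\g$ we have $a\in V_{[1]}$, $a[0]b=[a,b]$, $a[1]b=k\la a,b\ra\vac$ and $a[j]b=0$ for $j\geq2$. Hence the square bracket modes obey the affine relations
$$\bigl[a[m],b[n]\bigr]=[a,b][m+n]+mk\la a,b\ra\delta_{m+n,0},$$
and $a[m]V_{[n]}\subset V_{[n-m]}$. Since $a[n]$ has leading term $a(n)$, the monomials
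$$a_1[-n_1]\cdots a_r[-n_r]\vac\qquad(a_j\in\g,\ n_j\geq1)$$
span $V$, and those with $n_1+\cdots+n_r=n$ span $V_{[n]}$. The key point is that far fewer vectors are needed.

\begin{lem}\label{span}
The space $V_{[n]}$ is spanned by the following vectors:
\begin{enumerate}
\item[(i)] $a[0]u$, with $a\in\g$ and $u\in V_{[n]}$;
\item[(ii)] $a[-m]u$, with $a\in\g$, $m\geq2$ and $u\in V_{[n-m]}$;
\item[(iii)] $h[-1]^n\vac$, with $h\in\h$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be a linear form on $V_{[n]}$ that vanishes on these vectors. The relation
$$a[-1]b[-m]=b[-m]a[-1]+[a,b][-m-1]$$
and (ii) show that $f$ vanishes on every monomial having a factor $b[-m]$ with $m\geq2$. The case $m=1$ of the relation then shows that $f(a_1[-1]\cdots a_n[-1]\vac)$ is symmetric in $a_1,\dots,a_n$. So $f$ is determined by the polynomial $\varphi(a)=f(a[-1]^n\vac)$ on $\g$.

By (i) we have $f\circ e^{b[0]}=f$, so $\varphi(e^{\ad b}a)=\varphi(a)$ for all $b\in\g$. By (iii), $\varphi$ vanishes on $\h$. The conjugates of $\h$ are dense in $\g$, so $\varphi=0$ and $f=0$.
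\end{proof}

Next we compute the traces of the vectors (iii), in the generality needed in Section 5. Put $G(h,q)=e^{-2\pi^2k\la h,h\ra E_2}$. By \eqref{eis},
\begin{equation}\label{G}
G(h/\tau,-1/\tau)=e^{-\pi ik\la h,h\ra/\tau}G(h,\tau).
\end{equation}
For $w\in V$ define a formal power series in $h\in\h$ by
$$\Phi_\Lambda(w,h,q)=\sum_{n\geq0}\frac{(2\pi i)^n}{n!}Z_\Lambda(h[-1]^nw,q).$$

\begin{lem}\label{gauss}
If $h(j)w=0$ for all $h\in\h$ and $j\geq0$, then
$$\Phi_\Lambda(w,h,q)=G(h,q)\,\tr_{L_{\wg}(k,\Lambda)}o(w)e^{2\pi ih(0)}q^{L(0)-c/24}.$$
\end{lem}

\begin{proof}
Let $M$ be the subspace of $L_{\wg}(k,\Lambda)$ of $\h$-weight $\lambda$. It is a module for the subalgebra of $V$ of $\h$-weight zero, which contains $\omega$, $\h$ and $w$. Put $z_n=Z_M(h[-1]^nw,q)$. For $j\geq1$ we have
$$h[j]h[-1]^nw=\delta_{j,1}\,nk\la h,h\ra\, h[-1]^{n-1}w,$$
so Lemma \ref{rec} gives $z_{n+1}=\la\lambda,h\ra z_n+nk\la h,h\ra E_2\,z_{n-1}$. Therefore
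$$\sum_{n\geq0}z_n\frac{t^n}{n!}=e^{t\la\lambda,h\ra+t^2k\la h,h\ra E_2/2}\,z_0.$$
Now set $t=2\pi i$ and sum over $\lambda$.
\end{proof}

\begin{thm}\label{affine}
Let $v\in V_{[n]}$. For every $\Lambda\in P_+^k$ the series $Z_\Lambda(v,q)$ converges for $0<|q|<1$, and
$$Z_\Lambda(v,-1/\tau)=\tau^n\sum_{\Lambda'\in P_+^k}S_{\Lambda,\Lambda'}Z_{\Lambda'}(v,\tau).$$
\end{thm}

\begin{proof}
We use induction on $n$. Both claims are linear in $v$, so we may assume that $v$ is one of the vectors in Lemma \ref{span}.

(i) If $v=a[0]u$, then $Z_\Lambda(v,q)=0$ for all $\Lambda$ by Lemma \ref{rec}.

(ii) If $v=a[-m]u$ with $m\geq2$, Lemma \ref{rec} writes $Z_\Lambda(v,q)$ as a finite linear combination of the series $E_{m+j}Z_\Lambda(a[j]u,q)$, $j\geq1$, with coefficients independent of $\Lambda$. Here $a[j]u\in V_{[n-m-j]}$ and $m+j\geq3$. Both claims follow from \eqref{eis} and the induction hypothesis.

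(iii) Let $v=h[-1]^n\vac$. By Lemma \ref{gauss}, $\Phi_\Lambda(\vac,h,q)=G(h,q)\chi_\Lambda(h,q)$. By Theorem \ref{kp} and \eqref{G}, this series converges locally uniformly on $\h\times\HH$ and satisfies
$$\Phi_\Lambda(\vac,h/\tau,-1/\tau)=\sum_{\Lambda'\in P_+^k}S_{\Lambda,\Lambda'}\Phi_{\Lambda'}(\vac,h,\tau).$$
Taking the terms of degree $n$ in $h$ gives both claims.
\end{proof}

\section{Parafermion vertex operator algebras}

The parafermion vertex operator algebra and its modules are defined by
\begin{align*}
K(\g,k)&=\{w\in V\mid h(j)w=0\text{ for } h\in\h,\ j\geq0\},\\
M^{\Lambda,\lambda}&=\{u\in L_{\wg}(k,\Lambda)\mid h(j)u=\delta_{j,0}\la\lambda,h\ra u\text{ for } h\in\h,\ j\geq0\},
\end{align*}
where $\Lambda\in P_+^k$ and $\lambda\in P$. Note that $M^{\Lambda,\lambda}=0$ unless $\lambda\in\Lambda+Q$. The Virasoro vector of $K(\g,k)$ is $\omega-\omega^{\h}$, where $\omega^{\h}$ is that of the Heisenberg algebra, and its central charge is $c-l$. The Virasoro operators $L^{\h}(j)$ with $j\geq0$ kill $K(\g,k)$. So $o(w)$ and $\wt[w]$ are the same whether $w$ is viewed in $K(\g,k)$ or in $V$.

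Let $M_{\wh}(k,\lambda)$ be the Fock module of highest weight $\lambda$. Its character is $q^{\la\lambda,\lambda\ra/2k}/\eta^l$, where $\eta=q^{1/24}\prod_{n\geq1}(1-q^n)$. We need only the two standard facts that underlie the labelling of the modules \cite[\S4]{DR}:
\begin{equation}\label{dec}
L_{\wg}(k,\Lambda)=\bigoplus_{\lambda\in\Lambda+Q}M_{\wh}(k,\lambda)\otimes M^{\Lambda,\lambda},\qquad
M^{\Lambda,\lambda+k\beta}\cong M^{\Lambda,\lambda}\quad(\beta\in Q_L).
\end{equation}
Thus $Z_{M^{\Lambda,\lambda}}$ depends only on the class of $\lambda$ in the finite group $A=P/kQ_L$.

For $\lambda\in A$ set
$$\Theta_\lambda(h,q)=\sum_{\mu\in\lambda+kQ_L}e^{2\pi i\la\mu,h\ra}q^{\la\mu,\mu\ra/2k},\qquad
\psi_\lambda(h,q)=\frac{G(h,q)\,\Theta_\lambda(h,q)}{\eta^l}.$$
For each fixed $\tau$ the $\Theta_\lambda$ have disjoint Fourier supports. Hence the $\psi_\lambda(\cdot,\tau)$ are linearly independent entire functions on $\h$. Poisson summation gives \cite[Theorem 13.5]{K}
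$$\Theta_\lambda(h/\tau,-1/\tau)=(-i\tau)^{l/2}e^{\pi ik\la h,h\ra/\tau}|A|^{-1/2}\sum_{\mu\in A}e^{-2\pi i\la\lambda,\mu\ra/k}\Theta_\mu(h,\tau).$$
By \eqref{G} and $\eta(-1/\tau)=(-i\tau)^{1/2}\eta(\tau)$, this becomes
\begin{equation}\label{psi}
\psi_\lambda(h/\tau,-1/\tau)=|A|^{-1/2}\sum_{\mu\in A}e^{-2\pi i\la\lambda,\mu\ra/k}\psi_\mu(h,\tau).
\end{equation}

\section{Trace functions of the parafermion vertex operator algebras}

We can now prove the main theorem of \cite{DKR}. It appears there as Theorem 6.2, with $\lambda$ and $\lambda'$ written as $\Lambda+\beta_i$ and $\Lambda'+\beta_j$ for $i,j\in Q/kQ_L$.

\begin{thm}\label{main}
Let $\Lambda\in P_+^k$, $\lambda\in\Lambda+Q$ and $w\in K(\g,k)$. Then $Z_{M^{\Lambda,\lambda}}(w,q)$ converges to a holomorphic function on $\HH$ with the following properties.

{\rm(1)} $Z_{M^{\Lambda,\lambda}}(w,\tau+1)=e^{2\pi is}Z_{M^{\Lambda,\lambda}}(w,\tau)$, where
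$$s=\frac{\la\Lambda+2\rho,\Lambda\ra}{2(k+h^\vee)}-\frac{\la\lambda,\lambda\ra}{2k}-\frac{k\dim\g}{24(k+h^\vee)}+\frac{l}{24}.$$

{\rm(2)} If $w$ is homogeneous for $L[0]$, then
$$Z_{M^{\Lambda,\lambda}}(w,-1/\tau)=\frac{\tau^{\wt[w]}}{|P/kQ_L|^{1/2}}\sum_{\Lambda'\in P_+^k}\ \sum_{\lambda'\in(\Lambda'+Q)/kQ_L}S_{\Lambda,\Lambda'}\,e^{2\pi i\la\lambda,\lambda'\ra/k}\,Z_{M^{\Lambda',\lambda'}}(w,\tau).$$
\end{thm}

\begin{proof}
By Lemma \ref{gauss} and \eqref{dec}, we have the identity of formal series
\begin{equation}\label{key}
\Phi_\Lambda(w,h,q)=\sum_{\lambda\in A}\psi_\lambda(h,q)\,Z_{M^{\Lambda,\lambda}}(w,q).
\end{equation}
The three assertions are proved in turn.

(a) \emph{Convergence.} For a suitable positive integer $d$, all our $q$-series are Laurent series in $x=e^{2\pi i\tau/d}$. The Taylor coefficients in $h$ of $\Phi_\Lambda$ converge for $0<|x|<1$ by Theorem \ref{affine}, and so do those of $\psi_\lambda$. Fix $\tau_0\in\HH$. Since the $\psi_\lambda(\cdot,\tau_0)$ are linearly independent, we can choose $|A|$ Taylor coefficients in \eqref{key} that form a linear system for the $Z_{M^{\Lambda,\lambda}}(w,q)$ whose determinant is nonzero at $\tau_0$. By Cramer's rule, $Z_{M^{\Lambda,\lambda}}(w,q)$ is the expansion at $x=0$ of a meromorphic function on $|x|<1$ that is regular at $e^{2\pi i\tau_0/d}$. This function is determined by its expansion, so it does not depend on $\tau_0$. It therefore has no pole in $0<|x|<1$, and the series converges there.

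(b) \emph{Proof of} (1). By \eqref{dec}, every exponent of $q$ in $Z_{M^{\Lambda,\lambda}}(w,q)$ lies in $s+\Z$.

(c) \emph{Proof of} (2). Theorem \ref{affine}, applied to the vectors $h[-1]^nw\in V_{[n+\wt[w]]}$, gives
$$\Phi_\Lambda(w,h/\tau,-1/\tau)=\tau^{\wt[w]}\sum_{\Lambda'\in P_+^k}S_{\Lambda,\Lambda'}\Phi_{\Lambda'}(w,h,\tau)$$
as power series in $h$. Substitute \eqref{key} on both sides, use \eqref{psi} on the left, and compare the coefficients of $\psi_{\lambda'}(h,\tau)$. For every $\lambda'\in A$ we obtain
$$|A|^{-1/2}\sum_{\lambda\in A}e^{-2\pi i\la\lambda,\lambda'\ra/k}Z_{M^{\Lambda,\lambda}}(w,-1/\tau)=\tau^{\wt[w]}\sum_{\Lambda'\in P_+^k}S_{\Lambda,\Lambda'}Z_{M^{\Lambda',\lambda'}}(w,\tau).$$
Since $P$ and $Q_L$ are dual, the pairing $e^{2\pi i\la\lambda,\lambda'\ra/k}$ on $A$ is nondegenerate. Fourier inversion on $A$ now gives (2), because $M^{\Lambda',\lambda'}=0$ unless $\lambda'\in\Lambda'+Q$.
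\end{proof}

\end{document}
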